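# A short proof of the Gillis–Wagner theorem on conjugator length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gillis and Wagner proved that the time function of any recognizing S-machine is, up to a quadratic term, the conjugator length function of a finitely presented group. We give a short proof of the full theorem. Our group is a single HNN extension of a right-angled Artin group, and conjugacy in it reduces to a system of equations in one unknown. The proof uses no diagrams and no results about S-machines.

## 1. Introduction

Let $G$ be a finitely generated group. Its *conjugator length function* $\mathrm{CL}_G(n)$ is the least number such that any two conjugate words of total length at most $n$ are conjugate by a word of length at most $\mathrm{CL}_G(n)$. Write $f\preceq g$ if $f(n)\le Ag(An+A)+An+A$ for some constant $A$, and $f\sim g$ if $f\preceq g\preceq f$. Up to $\sim$, the function $\mathrm{CL}_G$ does not depend on the generating set.

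**Theorem** (Gillis–Wagner [GW, Theorem 1.3]). *For every recognizing S-machine $\mathbf S$, with time function $\mathrm{TM}_{\mathbf S}$, there is a finitely presented group $G$ such that*
$$\mathrm{TM}_{\mathbf S}(n)\preceq \mathrm{CL}_G(n)\preceq n^2+\mathrm{TM}_{\mathbf S}(n).$$

**Previous work.** Bridson and Riley realized all integer powers of $n$, a dense set of exponents in $[2,\infty)$, and various fast-growing functions as conjugator length functions of finitely presented groups [BR1, BR2, BR3]. The theorem above is the most general realization result for finitely presented groups; see the survey [BRS]. For finitely generated groups the realization problem is solved in [V] and [GMO], but those results do not provide finite presentations.

To my knowledge, the proof in [GW] has been the only proof of the theorem; the sequel [GW2] builds on the same machinery. That proof constructs a five-stage "enhanced" machine and analyzes its computations in about thirty lemmas. It then studies annular diagrams using trapezia, a modified length function and spirals.

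**What is new.** The group and the proof are new. The statement is unchanged, and in particular the term $n^2$ remains. The simplification has three sources.

1. We place all tapes in one direct product and use a single stable letter $q$. Each syllable of a word then sees the whole machine, so there is no case analysis of bases.
2. Syllables between $q$ and $q^{-1}$ are not configurations. In [GW], such sectors are controlled by auxiliary machines that obstruct their computations. We instead add *free moves*, which make the troublesome instances easy and which genuine configurations cannot use.
3. A retraction onto the free group of moves turns conjugacy into equations in one unknown. One observation about geodesics in a tree then replaces the diagram arguments, including the spirals.

Several ideas are borrowed. Guessing a history, running it and erasing it comes from [SBR, O2, GW]. Encoding computation in conjugacy goes back to Miller [M], whose group is viewed as an HNN extension with one stable letter in [BMR]. Our Lemma 1(b) plays the role that [OS2, Lemma 8.1] plays in [GW].

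**Results used.** We use the textbook theory of HNN extensions: Britton's lemma, normal forms and Collins' lemma [LS, IV.2], and the Bass–Serre tree. Like [GW], we also use the following consequence of Servatius' work [S]: *in a right-angled Artin group, conjugate elements of length at most $n$ are conjugate by an element of length $O(n)$.*

All implied constants depend only on $\mathbf S$. In a free group, $|\cdot|$ denotes reduced length. In a direct product of free groups, it denotes the sum of the lengths of the coordinates.

## 2. The group

### S-machines

The time function depends only on how a machine acts on configurations, so we recall only that part of the definition in [GW, §2.1]. We write a configuration $q_0w_1q_1\cdots w_Nq_N$ as a pair $(\sigma,w)$. Here $\sigma=(q_0,\dots,q_N)$ lies in a finite set $\Sigma$ of *states*, and
$$w=(w_1,\dots,w_N)\in W=F(Y_1)\times\dots\times F(Y_N),$$
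where the $Y_i$ are finite alphabets.

There is a finite set $\Theta$ of positive *rules*. A rule $\theta$ is a partial bijection
$$(\sigma_\theta,w)\longmapsto(\sigma'_\theta,\,a_\theta wb_\theta)\qquad(w\in W_\theta),$$
where the subgroup $W_\theta$ is generated by some of the tape letters, and $a_\theta,b_\theta\in W_\theta$. A *computation* applies a sequence of rules and inverse rules. This sequence is its *history*.

There is a start state $\sigma_0$ and an end state $\sigma_1$. The *input configurations* are the pairs $(\sigma_0,w)$ with $w\in W_{\rm in}$, the product of the designated input factors of $W$. A configuration is *accepted* if some computation takes it to $(\sigma_1,1)$. Finally, $\mathrm{TM}(n)=\mathrm{TM}_{\mathbf S}(n)$ is the least number of steps within which every accepted input configuration with $|w|\le n$ can be accepted.

### Construction

Let $L$ and $R$ be two copies of $F(\Theta)$, with generators $\theta_L$ and $\theta_R$. Put
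$$D=W\times L\times R,\qquad P=F(\Sigma)\times D.$$
We write elements of $P$ as $(\sigma,w,x,y)$, regarding $x$ and $y$ as elements of $F(\Theta)$.

Let $T$ be the finite set of letters in the table below. There are three for each $\theta\in\Theta$, and two *free letters* for each standard generator $z$ of $D$. The last column is explained shortly.

| $t\in T$ | $D_t$ | $\alpha(t)$ | $\beta(t)$ | move |
|---|---|---|---|---|
| $\mathrm{guess}(\theta)$ | $W_{\rm in}\times L$ | $\sigma_0t\sigma_0^{-1}$ | $t\theta_L$ | $(\sigma_0,w,x,1)\mapsto(\sigma_0,w,x\theta,1)$ for $w\in W_{\rm in}$ |
| $\mathrm{run}(\theta)$ | $W_\theta\times L\times R$ | $\sigma_\theta t(\sigma'_\theta a_\theta)^{-1}$ | $tb_\theta\theta_L\theta_R$ | $(\sigma_\theta,w,x,y)\mapsto(\sigma'_\theta,a_\theta wb_\theta,x\theta,y\theta)$ for $w\in W_\theta$ |
| $\mathrm{erase}(\theta)$ | $R$ | $\sigma_1t\sigma_1^{-1}$ | $t\theta_R$ | $(\sigma_1,1,1,y)\mapsto(\sigma_1,1,1,y\theta)$ |
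| $\mathrm{left}(z)$ | $D$ | $tz$ | $t$ | $d\mapsto z^{-1}d$ for $d\in D$ |
| $\mathrm{right}(z)$ | $D$ | $t$ | $tz$ | $d\mapsto dz$ for $d\in D$ |

Define
$$K=\langle P,T\mid t\text{ commutes with }D_t\ \ (t\in T)\rangle .$$
This is a multiple HNN extension of $P$. It is also a right-angled Artin group, because each $D_t$ is generated by standard generators.

Let $F=F(T)$. The table defines homomorphisms $\alpha,\beta\colon F\to K$. The retraction $\pi\colon K\to F$ that kills $P$ satisfies $\pi\alpha=\pi\beta=\mathrm{id}$, so $\alpha$ and $\beta$ are injective. Our group is the finitely presented HNN extension
$$G=\langle K,q\mid q\,\alpha(t)\,q^{-1}=\beta(t)\ \ (t\in T)\rangle .$$
Extend $\pi$ to $G$ by $\pi(q)=1$.

We generate $K$ by its standard generators together with all $\alpha(t)$ and $\beta(t)$, and write $|\cdot|_K$ for the word length. To generate $G$ we add $q$. With these choices, none of $\alpha,\beta,\pi$ increases length.

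Let $k\mapsto\bar k$ be the retraction $K\to P$ that kills $T$, and fix an integer $C\ge1$ with $|\bar k|\le C|k|_K$ for all $k$. In particular, $|p|_K\le|p|\le C|p|_K$ for $p\in P$.

### Equations

Each choice of $\lambda,\mu\in\{\alpha,\beta\}$ gives a right action of $F$ on the set $K$:
$$k\cdot h=\lambda(h)^{-1}k\,\mu(h).$$
We consider *equations* $k\cdot h=k'$ in the unknown $h\in F$, each with its own *type* $(\lambda,\mu)$. An equation is *pure* if $\lambda=\mu$ and *mixed* otherwise. Inverting both sides if necessary, we always take mixed equations to have type $(\alpha,\beta)$.

For $t\in T$, write $\lambda(t)=ata'$ and $\mu(t)=btb'$ with $a,a',b,b'\in P$. For $k\in P$, Britton's lemma gives
$$k\cdot t\in P\iff a^{-1}kb\in D_t,\qquad\text{and then}\quad k\cdot t=a'^{-1}(a^{-1}kb)\,b'. \tag{1}$$
For the type $(\alpha,\beta)$, this partial bijection of $P$ is exactly the *move* listed in the table.

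Put $o=(\sigma_1,1,1,1)$. If $s\in F(\Theta)$ is the history of a computation accepting an input configuration $(\sigma_0,w)$, then for any $x$ there is a sequence of at most $|x|+3|s|$ moves and inverse moves
$$(\sigma_0,w,x,1)\xrightarrow{\ \rm guess\ }(\sigma_0,w,s^{-1},1)\xrightarrow{\ \rm run\ }(\sigma_1,1,1,s)\xrightarrow{\ \rm erase\ }o. \tag{2}$$

## 3. Two elementary lemmas

**Lemma 1.** *The following hold in a free group.*

(a) *If $h^{-1}ah=b\ne1$ and $|a|,|b|\le n$, then $h=h_1r^jh_2$, where $j\ge0$, the word $r\neq1$ is cyclically reduced, and $|h_1|,|h_2|,|r|\le2n$.*

(b) *If $a\ne b$, then $|a^{-j}b^j|\ge j$ for all $j\geq 0$.*

(c) *If a system $h^{-1}a_ih=b_i$ with all $|a_i|,|b_i|\le n$ has a solution, then it has one of length $O(n^2)$.*

*Proof.* (a) Write $a=ca_0c^{-1}$ and $b=db_0d^{-1}$ without cancellation, with $a_0$ and $b_0$ cyclically reduced. Then $b_0=e^{-1}a_0e$ for a prefix $e$ of $a_0$. The element $c^{-1}hde^{-1}$ commutes with $a_0$. So it equals $r^j$ with $j\ge 0$, where $r$ is the primitive root of $a_0$ or its inverse.

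(b) The subgroup $H=\langle a,b\rangle$ is cyclic or is free on $a,b$. In either case $a$ and $b$ have different images in the abelianization of $H$. They therefore define different integral 1-cycles $[a],[b]$ in the cover of the rose corresponding to $H$. The reduced word for $a^{-j}b^j$ lifts to a loop with 1-cycle $j([b]-[a])$. This loop crosses some edge at least $j$ times.

(c) If all $a_i$ are trivial, take $h=1$. Otherwise write a solution as in (a), and put $a_i'=h_1^{-1}a_ih_1$ and $b_i'=h_2b_ih_2^{-1}$. Then
$$r^{-j}(a_i'ra_i'^{-1})^j=b_i'a_i'^{-1}$$
has length at most $10n$. If $j\le10n$, the solution is already short. If $j>10n$, then $r$ commutes with every $a_i'$ by (b), so $h_1h_2$ is a solution. ∎

The Bass–Serre tree of $K$ over $P$ has the cosets $kP$ as vertices. Let $d(k)$ be the distance from $P$ to $kP$, so that $d(k)\le|k|_K$. Write $h[i]$ for the prefix of length $i$ of a reduced word $h\in F$.

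**Lemma 2.** *Fix a type $(\lambda,\mu)$ and an integer $n\ge 0$. Let $k\in K$ and $h\in F$.*

(a) *If $\pi(k)=1$, $\ d(k),d(k\cdot h)\le n$ and $|h|>2n$, then $k\cdot h[i]\in P$ for $n\le i\le|h|-n$.*

(b) *If $h=r^j$ with $r\ne1$ cyclically reduced, $\ |k|_K,|k\cdot h|_K\le n$ and $j>2Cn$, then $k\cdot r=k$.*

*Proof.* Let $m=|h|$. In both parts $m>2n$. Since $h$ is reduced and $\lambda(t),\mu(t)\in PtP$, the sequences
$$A_i=\lambda(h[i])P,\qquad B_i=k\,\mu(h[i])P\qquad(0\le i\le m)$$
are geodesics in the tree. Their initial vertices are at distance $d(k)\le n$, and their terminal vertices are at distance $d(k\cdot h)\le n$. The second geodesic therefore passes through $A_n,\dots,A_{m-n}$ in this order. That is, for some integer $s$,
$$A_i=B_{i+s}\qquad(n\le i\le m-n). \tag{3}$$

(a) By (3), $\lambda(h[i])^{-1}k\,\mu(h[i+s])\in P$. Applying $\pi$ gives $h[i]=h[i+s]$. So $s=0$, and the claim follows.

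(b) Put $a=\lambda(r)$ and $b=k\mu(r)k^{-1}$. We must show that $a=b$. Since $n+|r|\le m-n$, equation (3) gives
$$aA_n=A_{n+|r|}=B_{n+s+|r|}=bB_{n+s}=bA_n.$$
Thus $a^{-1}b$ fixes a vertex, and so it is conjugate into $P$.

Also $a^{-j}b^j=(k\cdot h)k^{-1}$, so $|\bar a^{-j}\bar b^{j}|\le2Cn<j$. Lemma 1(b), applied in each factor of $P$, gives $\bar a=\bar b$. The retraction $K\to P$ is injective on every conjugate of $P$, so $a^{-1}b=1$. ∎

## 4. Solvable systems have short solutions

A finite system of equations $k\cdot h=k'$ has *size at most $n$* if all its coefficients satisfy $|k|_K,|k'|_K\le n$. The number of equations is unrestricted.

**Proposition 3.** *A solvable system of size at most $n$, where $n\geq 1$, has a solution of length at most $6\,\mathrm{TM}(O(n))+O(n^2)$.*

*Proof.* Let $h$ be a solution, written as a reduced word.

If $h=h_1h'h_2$ with $|h_1|,|h_2|=O(n)$, we may *trim* $h_1$ and $h_2$. This means replacing $h$ by $h'$, and each pair $k,k'$ by $k\cdot h_1,\ k'\cdot h_2^{-1}$. The new system has size $O(n)$, and any solution $h''$ of it gives the solution $h_1h''h_2$ of the old one. We trim at most twice.

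**Step 1: reduction to $P$.** Suppose that $\pi(k)\ne1$ in some equation. Then $h^{-1}\pi(k)h=\pi(k')$, so $h=h_1r^jh_2$ as in Lemma 1(a). Trimming $h_1$ and $h_2$ gives a system of size at most $5n$ with solution $r^j$. If $j\le10Cn$, this solution has length $O(n^2)$. Otherwise Lemma 2(b) shows that the empty word is a solution.

We may therefore assume that $\pi(k)=1$ in every equation, and also that $|h|>2n$. Trim $n$ letters from each end of $h$. By Lemma 2(a), all the *values* $k\cdot h[i]$, for $0\le i\le|h|$, now lie in $P$ in every equation. By (1):

- In a mixed equation, consecutive values are related by the moves in the table or their inverses.
- In a pure equation, all values are conjugate in $P$. They are conjugate in $P$ into $D_t$ whenever $t^{\pm1}$ occurs in $h$. In particular, they lie in $D$.

**Step 2: the case where all coefficients lie in $D$.** Replace $\alpha(h)$ and $\beta(h)$ in the equations by independent unknowns $\xi,\eta\in D$. The new system is solvable, as we see by applying the retraction $K\to D$ that kills $T$ and $\Sigma$.

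If there is no mixed equation, it consists of two simultaneous conjugacy systems, one for $\xi$ and one for $\eta$. If there is a mixed equation $\xi^{-1}k\eta=k'$, substituting $\eta=k^{-1}\xi k'$ leaves one simultaneous conjugacy system for $\xi$, with coefficients of length $O(n)$. In both cases Lemma 1(c), applied in each factor of $D$, gives a solution with $|\xi|+|\eta|=O(n^2)$.

Let $f\in F$ spell $\xi$ in the letters $\mathrm{left}(z)$ and then $\eta$ in the letters $\mathrm{right}(z)$. Free letters commute with $D$, so $\alpha(f)=f\xi$ and $\beta(f)=f\eta$, and $f$ commutes with all coefficients. Hence $f$ is a solution of length $O(n^2)$.

**Step 3: the remaining case.** Now some coefficient lies outside $D$. It belongs to a mixed equation, which we fix. Write its coefficients as
$$k=(\sigma,w,x,y),\qquad k'=(\sigma',w',x',y').$$
A free move has both ends in $D$, and every other move has both ends outside $D$. So $h$ contains no free letters.

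Regard a block of run letters as a reduced word in $F(\Theta)$. It multiplies the $L$- and $R$-coordinates on the right by that word. The $R$-coordinate is trivial on both sides of a guess letter, and the $L$-coordinate is trivial on both sides of an erase letter.

If $h$ has only run letters, it is a copy of $y^{-1}y'$ and has length $O(n)$. Otherwise its maximal prefix of run letters is a copy of $x^{-1}$ or $y^{-1}$, and its maximal suffix of run letters is a copy of $x'$ or $y'$. Trim these, keeping the same notation for the new coefficients. Now $h$ begins and ends with guess or erase letters.

*Suppose that only one of these two kinds occurs*, say guess letters. A run block between consecutive guess letters takes the $R$-coordinate from $1$ to $1$, so it is empty. Thus $h$ consists of guess letters. It is a copy of $x^{-1}x'$ and has length $O(n)$. For erase letters, exchange $L$ and $R$.

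*Suppose that both kinds occur.* The values of a pure equation are conjugate in $P$ into both $W_{\rm in}\times L$ and $R$. So they are trivial, and the equation holds identically.

The values of any two mixed equations agree in the first three coordinates at an erase letter, and in the fourth at a guess letter. Each move multiplies each coordinate by fixed elements on the left and right. Agreement in a coordinate at one time therefore implies agreement at all times. So the system reduces to the single equation $k\cdot h=k'$.

It now suffices to join each of $k$ and $k'$ to $o$ by at most $3\,\mathrm{TM}(O(n))+O(n)$ moves and inverse moves.

- If $h$ begins with an erase letter, then $k=(\sigma_1,1,1,y)$, and we erase $y$.
- If $h$ begins with a guess letter, then $k=(\sigma_0,w,x,1)$ with $w\in W_{\rm in}$. The run letters before the first erase letter form a computation of $\mathbf S$ accepting $(\sigma_0,w)$. So this input has an accepting history $s$ with $|s|\le\mathrm{TM}(|w|)$, and we use (2).

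The same argument applies to $k'$, using $h^{-1}$. ∎

## 5. Proof of the theorem

### The lower bound

Let $(\sigma_0,w)$ be an accepted input configuration. Put $k=(\sigma_0,w,1,1)$, $u=kq$ and $v=oq$. The words $u$ and $v$ have total length at most $|w|+4$. For the type $(\alpha,\beta)$ we have
$$\alpha(h)^{-1}\,kq\,\alpha(h)=(k\cdot h)\,q,$$
so $u$ and $v$ are conjugate by (2).

Let $c$ be any element with $c^{-1}uc=v$. In the Bass–Serre tree of $G$ over $K$, let $e$ be the edge from $q^{-1}K$ to $K$. Its stabilizer is $\alpha(F)$. Both $u$ and $v$ send $q^{-1}K$ to $K$, so each translates by one along an axis containing $e$. Since $c$ carries the axis of $v$ to the axis of $u$, we have $ce=u^ie$ for some $i$. Hence $c=u^i\alpha(h)$ for some $h\in F$. It follows that $k\cdot h=o$ and $\pi(c)=h$.

By Lemma 2(a) with $n=0$, the word $h$ describes a sequence of moves and inverse moves from $k$ to $o$. None is free, since $k\notin D$. Guess and erase moves do not change the first two coordinates. So the run letters of $h$ form a computation accepting $(\sigma_0,w)$. Its length is at most $|h|=|\pi(c)|$, which is at most the length of $c$. Therefore
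$$\mathrm{TM}(n)\le\mathrm{CL}_G(n+4).$$

### The upper bound

Put $\lambda_1=\alpha$ and $\lambda_{-1}=\beta$, so that
$$q^{\varepsilon}\lambda_\varepsilon(h)=\lambda_{-\varepsilon}(h)\,q^{\varepsilon}\qquad(\varepsilon=\pm1). \tag{4}$$

Let $u$ and $v$ be conjugate words of length at most $n$. Suppose a cyclic permutation of one of them contains a pinch $q^\varepsilon kq^{-\varepsilon}$, where $k$ is a word in the generators of $K$ representing some $\lambda_\varepsilon(h)$. Replace the pinch by $\lambda_{-\varepsilon}(h)$. This shortens the word, since $h=\pi(k)$ is no longer than $k$. After conjugating by words of length $O(n^2)$, we may therefore assume that $u$ and $v$ are cyclically reduced in the HNN sense and still have length at most $n$.

**Case 1: neither word contains $q^{\pm1}$.** If $u$ and $v$ are conjugate in $K$, Servatius' bound applies.

Otherwise, apply Britton's lemma to $c^{-1}uc=v$ and $cvc^{-1}=u$, with $c$ reduced. It shows that each of $u,v$ is conjugate in $K$ to an element of the form $\lambda_{\pm1}(h)$. Applying $\pi$, we see that each such $h$ is conjugate in $F$ to $g=\pi(u)$. So each of $u,v$ is conjugate in $K$ to $\alpha(g)$ or $\beta(g)$. These two elements have length at most $n$ and are conjugate by $q$. Two applications of Servatius' bound give a conjugator of length $O(n)$.

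**Case 2: one of the words contains $q^{\pm1}$.** Collins' lemma [LS, Theorem IV.2.5] says that, after cyclic permutations,
$$u=k_1q^{\varepsilon_1}\cdots k_mq^{\varepsilon_m},\qquad v=k_1'q^{\varepsilon_1}\cdots k_m'q^{\varepsilon_m}\qquad(k_i,k_i'\in K),$$
and $u$ is conjugate to $v$ by an element of $\lambda_{\varepsilon_m}(F)$.

The kernel of $\pi|_K$ is a set of coset representatives for both $\alpha(F)$ and $\beta(F)$. By the normal form theorem, an element has at most one reduced expression of the displayed form with $\pi(k_2)=\dots=\pi(k_m)=1$. To put $u$ in this normal form, use (4) to replace each $q^{\varepsilon_i}$ by
$$\lambda_{-\varepsilon_i}(p_i)\,q^{\varepsilon_i}\,\lambda_{\varepsilon_i}(p_i)^{-1},\qquad\text{where } p_i=\pi(k_{i+1}\cdots k_m)\text{ and }p_m=1.$$
Do the same for $v$. The new syllables, still called $k_i$ and $k_i'$, have length at most $3n$.

Set $\varepsilon_0=\varepsilon_m$. For every $h\in F$, relation (4) gives
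$$\lambda_{\varepsilon_m}(h)^{-1}\,u\,\lambda_{\varepsilon_m}(h)=\prod_{i=1}^m\Big(\lambda_{\varepsilon_{i-1}}(h)^{-1}k_i\,\lambda_{-\varepsilon_i}(h)\Big)q^{\varepsilon_i}.$$
The right side is again in normal form. So it equals $v$ if and only if
$$\lambda_{\varepsilon_{i-1}}(h)^{-1}k_i\,\lambda_{-\varepsilon_i}(h)=k_i'\qquad(1\le i\le m).$$
This is a solvable system of size at most $3n$. Proposition 3 supplies a short solution $h$, and the conjugator $\lambda_{\varepsilon_m}(h)$ has length at most $|h|$.

Combining the two cases,
$$\mathrm{CL}_G(n)\le6\,\mathrm{TM}(O(n))+O(n^2).$$
This proves the theorem. ∎

## 6. Dehn functions

For completeness we deduce the principal application. The argument is in essence the computation of the distortion of Mihailova's subgroups in [OS1, Theorem 2].

**Corollary** ([GW, Theorem 1.4]). *The Dehn function $\delta$ of any finitely presented group is equivalent to the conjugator length function of a finitely presented group.*

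*Proof.* By the isoperimetric gap theorem (see [O1]), either $\delta\sim n$ or $\delta\succeq n^2$. A free group handles the first case. In the second, it suffices to find an S-machine with $\mathrm{TM}\sim\delta$.

Take a finite presentation $\langle X\mid\mathcal R\rangle$ with $\mathcal R$ closed under inversion and cyclic permutation. The machine has one state and one tape $F(X)$, which is the input tape. Its rules, defined everywhere, are $v\mapsto x^{-1}vx$ for $x\in X$ and $v\mapsto vr$ for $r\in\mathcal R$. A word accepted in $j$ steps is a product of at most $j$ conjugates of relators.

Conversely, suppose $w$ bounds a van Kampen diagram with $E$ edges. We claim that some sequence of at most $2E$ rules and inverse rules acts as $v\mapsto vw$ on all of $F(X)$. This is clear for $E=0$. For $E>0$, use induction and consider the last edge of the boundary path.

- If the edge lies on a face, delete both. This leaves a diagram for a word $w'$ with $w=w'r$ in $F(X)$ for some $r\in\mathcal R$. One more rule suffices.
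- Otherwise the edge separates the diagram. Then $w=w_1x^{-1}w_2x$, where $w_1$ and $w_2$ bound diagrams with $E-1$ edges in total. Use
$$v\mapsto vw_1\mapsto xvw_1x^{-1}\mapsto xvw_1x^{-1}w_2\mapsto vw.$$

This proves the claim, and reversing the sequence accepts $w$. A diagram of least area has $E\le|w|+\ell\operatorname{Area}(w)$, where $\ell$ is the greatest length of a relator. Hence $\delta(n)\le\mathrm{TM}(n)\le2n+2\ell\,\delta(n)$. ∎
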